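\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent{\it Proof of claim.}\ }{\hfill$\triangle$\medskip}
\newcommand{\DF}[1]{{\bf #1}}
\newcommand{\cK}{\mathfrak{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\su}{\mathrm{sp}}
\newcommand{\UG}{\mathrm{UG}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\sm}{\setminus}
\numberwithin{equation}{section}

\title{\bf DP-colorings and variable degeneracy\\ of multidigraphs and weighted digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Picasarri-Arrieta and Stiebitz proved a Brooks-type theorem for DP-colorings of digraphs under variable degeneracy constraints, assuming that the colors at each vertex account for both its out-degree and its in-degree. We prove such a theorem for digraphs whose arcs carry arbitrary nonnegative vectors as weights, with a condition on outgoing arcs only. Two consequences settle the questions raised in their paper: the characterization extends to multidigraphs, where a new family of obstructions appears, and a coloring or an obstruction can be found in linear time. For strongly connected multidigraphs we also obtain an exact characterization with no hypothesis on in-degrees. Without strong connectivity, that problem is NP-complete.
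\end{abstract}

\section{Introduction}

This paper is about choosing one color for each vertex of a digraph so that the chosen colors are degenerate in a prescribed sense. Picasarri-Arrieta and Stiebitz \cite[Theorem 4.1]{PS} determined when this is possible for a digraph without parallel arcs, under a condition on both out-degrees and in-degrees. They proposed extending their theorem to multidigraphs and suggested that it should have a polynomial-time version. We give the extension and a linear-time algorithm, and we determine what happens when the condition on in-degrees is dropped. The characterizations and algorithms rest on one theorem about weighted digraphs, whose proof does not use the result of \cite{PS}.

Section~\ref{sect:prelim} fixes notation and recalls earlier work. Section~\ref{sect:main} describes the obstructions, states the main result (Theorem~\ref{thm:main}) and three theorems derived from it, and deduces corollaries of Brooks and Gallai type. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and the other three theorems in Section~\ref{sect:others}. Section~\ref{sect:concluding} lists what remains open.

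\section{Preliminaries}\label{sect:prelim}

We write $\nat$ for the positive integers and $\nat_0=\nat\cup\{0\}$. Vectors are compared, and their maxima taken, coordinatewise. Thus $a\not\geq b$ means that some coordinate of $a$ is smaller than the same coordinate of $b$. For a function $f$ and a finite set $Z$, let $f(Z)=\sum_{x\in Z}f(x)$.

\subsection{Graphs, multidigraphs and weighted digraphs}

Graphs are finite and simple. A \DF{multidigraph} $D$ is finite and loopless, and $a_D(u,v)$ is its number of arcs from $u$ to $v$. It is a \DF{digraph} if $a_D\leq 1$. For a graph $G$ and $t\in\nat$, we obtain $tD^\pm(G)$ by replacing each edge with $t$ arcs in each direction; $D^\pm(G)=1D^\pm(G)$ is called \DF{bidirected}. Let $n\geq 4$ be even and $(a,b)\in\nat_0^2\sm\{(0,0)\}$. We obtain $C_n(a,b)$ from the cycle $C_n$, with bipartition $(V_1,V_2)$, by replacing each edge with $a$ arcs from $V_1$ to $V_2$ and $b$ arcs from $V_2$ to $V_1$.

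A \DF{weighted digraph} $D$ consists of a finite set $V(D)$ and a function $w_D:V(D)^2\to\real_{\geq0}^k$ with $w_D(v,v)=0$, for some $k\in\nat$. Its \DF{arcs} are the pairs $uv$ with $w_D(u,v)\neq0$. The \DF{degree} of $u$ is the vector $d_D(u)=\sum_v w_D(u,v)$. The \DF{underlying graph} $\UG(D)$ joins two vertices if there is an arc between them in either direction, and the \DF{blocks} of $D$ are the subdigraphs induced by the blocks of $\UG(D)$. If $D$ is strongly connected, then so are its blocks. A strong component is \DF{terminal} if no arc leaves it.

A multidigraph $D$ defines two weighted digraphs $D^{(1)}$ and $D^{(2)}$ by
$$w_{D^{(1)}}(u,v)=a_D(u,v)\quad\text{and}\quad w_{D^{(2)}}(u,v)=(a_D(u,v),a_D(v,u)).$$
The degree of $u$ is $d_D^+(u)$ in the first and $(d_D^+(u),d_D^-(u))$ in the second. The reverse of each arc of $D^{(2)}$ is again an arc, so $D^{(2)}$ is strongly connected whenever $D$ is connected.

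A \DF{theta} is a graph formed by three internally disjoint paths with the same two ends. The next lemma is a form of Rubin's block theorem \cite{ERT}. We include a proof because we need the time bound.

\begin{lemma}\label{lem:theta}
A $2$-connected graph $G$ that is neither complete nor a cycle has an induced theta, and one can be found in linear time.
\end{lemma}
\begin{proof}
Greedily find a maximal clique $Q$. If $Q$ is a single edge, replace it with a shortest cycle through that edge; this cycle is induced and has length at least four. In both cases $Q\neq G$.

Suppose that some $z\notin V(Q)$ has at least two neighbors in $Q$. If $Q$ is a clique, take $z$, two of its neighbors and one of its non-neighbors in $Q$. If $Q$ is a cycle and $z$ has exactly two neighbors on it, take $Q$ and $z$. If $z$ has more, they cut $Q$ into segments. Take $z$ and two consecutive segments whose complement in $Q$ contains a vertex; such segments exist because $|Q|\geq4$.

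Otherwise choose $a\in V(Q)$ with a neighbor outside $Q$, and a shortest path $P$ in $G-a$ from $N_G(a)\sm V(Q)$ to $Q-a$. If $Q$ is a cycle, take $Q$ and $P$. If $Q$ is a clique, take $P$, $a$ and one further vertex of $Q$. In each case the chosen vertices induce a theta, and each step takes linear time.
\end{proof}

\subsection{Covers and variable degeneracy}

A \DF{cover} of a weighted digraph $D$ is a pair $(X,H)$, where $H$ is a weighted digraph with the same $k$ and $V(H)$ is the disjoint union of sets $X_v$, $v\in V(D)$. The elements of $X_v$ are the \DF{colors} at $v$. We write $w=w_H$, and $w(x,Z)=\sum_{y\in Z}w(x,y)$ and $w(Z,y)=\sum_{x\in Z}w(x,y)$. We require that
\begin{equation}\label{eq:cover}
w(x,X_v)\leq w_D(u,v)\quad\text{and}\quad w(X_u,y)\leq w_D(u,v)
\end{equation}
for all $u,v\in V(D)$, $x\in X_u$ and $y\in X_v$. A \DF{configuration} is a tuple $\cK=(D,X,H,f)$, where $(X,H)$ is a cover of $D$ and $f:V(H)\to\real_{\geq0}^k$. It is \DF{degree-feasible} if $f(X_v)\geq d_D(v)$ for every $v$. Let $\su(f)$ be the set of colors $x$ with $f(x)\neq0$. For an induced subdigraph $D'$, let $\cK[D']$ be the restriction of $\cK$ to $D'$ and its colors, and let $\cK[D',g]$ be this restriction with $g$ in place of $f$.

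A \DF{partial transversal} is a set $T$ with at most one color at each vertex. Its \DF{domain} is the set of vertices at which it has a color, and it is a \DF{transversal} if its domain is $V(D)$. A \DF{blocker} is a nonempty set $Z$ of colors with $w(x,Z)\geq f(x)$ for all $x\in Z$. A set of colors is \DF{strictly $f$-degenerate} if it contains no blocker. A strictly $f$-degenerate (partial) transversal is called a \DF{(partial) coloring}, and $\cK$ is \DF{colorable} if it has a coloring.

A color $x$ is \DF{free} for $T$ if $w(x,T)\not\geq f(x)$. By induction, a partial transversal is a partial coloring if and only if it can be ordered so that each color is free for the set of its predecessors. In particular, partial colorings lie in $\su(f)$.

In a cover of a multidigraph $D$, we require that $H$ is a multidigraph whose arcs from $X_u$ to $X_v$ form a union of $a_D(u,v)$ matchings. Then $(X,H^{(i)})$ is a cover of $D^{(i)}$ for $i=1,2$. A \DF{multidigraph configuration} $\cK=(D,X,H,f)$ has $f=(f^+,f^-):V(H)\to\nat_0^2$, and we identify it with $(D^{(2)},X,H^{(2)},f)$. For digraphs, this gives exactly the configurations of \cite{PS}, with the same notions of degree-feasibility and colorability. We also put $\cK^+=(D^{(1)},X,H^{(1)},f^+)$. Every coloring of $\cK^+$ is a coloring of $\cK$.

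\subsection{Earlier results and digraph properties}

Borodin, Kostochka and Toft \cite{BKT} introduced variable degeneracy in order to unify Brooks' theorem \cite{Brooks}, its list version \cite{ERT}, and the partition theorem of Borodin \cite{Borodin} and of Bollob\'as and Manvel \cite{BM}. Covers are due to Dvo\v r\'ak and Postle \cite{DP}. The two notions were combined for graphs by Lu, Wang and Wang \cite{LWW} and for multigraphs by Kostochka, Schweser and Stiebitz \cite{KSS}.

For digraphs, the Brooks-type theorems for ordinary, list and DP-colorings are in \cite{Mohar}, \cite{HM} and \cite{BBSS}. Variable degeneracy was treated by Bang-Jensen, Schweser and Stiebitz \cite{BSS} for $f^+=f^-$. Gon\c calves, Picasarri-Arrieta and Reinald \cite{GPR} allowed general $f$ and gave a linear-time algorithm. In these two papers $H$ is a disjoint union of copies of $D$. The theorem of \cite{PS} allows all covers of digraphs and is the result closest to ours.

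We use the following terms from \cite{PS}. Let $\cD$ be a class of digraphs closed under isomorphisms and induced subdigraphs, containing $K_1$ but not all digraphs. Let $\CR(\cD)$ consist of the digraphs outside $\cD$ whose proper induced subdigraphs all lie in $\cD$. Let $d^+(\cD)$ be the least out-degree of a vertex in a member of $\CR(\cD)$. We denote by $\vec\chi_{\rm DP}(D:\cD)$ the least $p$ such that every cover of the digraph $D$ with $p$ colors at each vertex has a transversal $T$ with $H[T]\in\cD$. A cover is \DF{$\cD$-critical} if it has no such transversal, but its restriction to $D-v$ has one for every vertex $v$.

\section{Constructible configurations and main results}\label{sect:main}

Let $\cK=(D,X,H,f)$ be a configuration and $G=\UG(D)$. A \DF{$p$-layering} of $\cK$ partitions each set $X_v\cap\su(f)$ into $p\geq1$ nonempty \DF{classes}. For each edge $uv$ of $G$, it also gives a perfect matching between the classes at $u$ and those at $v$. Matched classes $K\subseteq X_u$ and $K'\subseteq X_v$ must have the same size $s$ and satisfy
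$$w(x,y)=w_D(u,v)/s\quad\text{and}\quad w(y,x)=w_D(v,u)/s\qquad(x\in K,\ y\in K').$$
By \eqref{eq:cover}, no arc of $H$ then joins $K$ and $X_v\sm K'$. The classes and the matchings form the \DF{class graph} $\tilde G$. For $x\in\su(f)$, let $s(x)$ be the size of its class. Classes with more than one color correspond to the inflations of \cite{KSS}.

We call $\cK$ \DF{basic} if $|D|=1$ and $f\equiv0$, or if $D$ is a strongly connected block with $|D|\geq2$ and $\cK$ has a $p$-layering of one of the following types. Here $x$ denotes an arbitrary color in $X_u\cap\su(f)$.
\begin{description}
\item[(M)] $p=1$ and $f(x)=d_D(u)/s(x)$.
\item[(K)] $G=K_n$ with $n\geq3$, and for each $u$ the weight $w_D(u,v)$ has the same value $t_u\neq0$ for all $v\neq u$. The graph $\tilde G$ consists of $p\geq2$ disjoint copies of $K_n$. There are $n_1,\dots,n_p\in\nat$ with sum $n-1$ such that $f(x)=n_it_u/s(x)$ when the class of $x$ lies in the $i$th copy.
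\item[(C)] $G=C_n$ with $n\geq4$, and for each $u$ the weight $w_D(u,v)$ has the same value $t_u\neq0$ for both neighbors $v$. We have $p=2$ and $f(x)=t_u/s(x)$. The graph $\tilde G$ consists of two copies of $C_n$ if $n$ is odd, and is $C_{2n}$ if $n$ is even.
\end{description}
We call $\cK$ \DF{constructible} if $D$ is strongly connected and $f=\sum_Bf^B$, where $B$ runs over the blocks of $D$, the function $f^B$ vanishes on the colors at vertices outside $B$, and $\cK[B,f^B]$ is basic. Summing over blocks is the same as repeatedly applying the merging operation of \cite{KSS,PS}.

\begin{theorem}\label{thm:main}
A degree-feasible configuration $\cK$ on a weighted digraph $D$ is uncolorable if and only if $D$ has a terminal strong component $D'$ such that $\cK[D']$ is constructible.
\end{theorem}

Our first application is the extension proposed in \cite{PS}.

\begin{theorem}\label{thm:multi}
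Let $\cK=(D,X,H,f)$ be a multidigraph configuration, where $D$ is connected and $|D|\geq2$. Then $\cK$ is degree-feasible and uncolorable if and only if $f=\sum_Bf^B$, where for each block $B$ the configuration $\cK[B,f^B]$ has a layering satisfying one of the following, for all $v\in V(B)$ and $x\in X_v\cap\su(f^B)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is one class at each vertex, and $f^B(x)=(d_B^+(v),d_B^-(v))/s(x)$.
\item $B=tD^\pm(K_n)$ with $n\geq3$, the class graph consists of $p\geq2$ copies of $K_n$, and $f^B(x)=(tn_i,tn_i)/s(x)$ on the $i$th copy, where $n_1,\dots,n_p\in\nat$ have sum $n-1$.
\item $B=tD^\pm(C_n)$ with $n\geq5$ odd, the class graph consists of two copies of $C_n$, and $f^B(x)=(t,t)/s(x)$.
\item $B=C_n(a,b)$ with $n\geq4$ even, the class graph is $C_{2n}$, and $f^B(x)$ is $(a,b)/s(x)$ for $v\in V_1$ and $(b,a)/s(x)$ for $v\in V_2$.
\end{enumerate}
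\end{theorem}

If $D$ is a digraph, then all classes are singletons and we recover \cite[Theorem 4.1]{PS}. The even C-configurations and the A-configurations of that paper are the cases $C_n(1,1)$ and $C_n(1,0)$ of (d). The obstructions on $C_n(a,b)$ with $a>b>0$ are new: they do not arise from an obstruction for digraphs by multiplying all arcs by a common factor.

Next we drop the condition on in-degrees. Let $\cK$ be a multidigraph configuration such that $\cK^+$ is constructible, with $f^+=\sum_Bf^B$. Put $g^B(x)=0$ if $f^B(x)=0$. For $x\in X_v\cap\su(f^B)$, list the numbers $a_D(u,v)$, where $u$ runs over the neighbors of $v$ in $\UG(B)$. Define $s(x)g^B(x)$ to be
\begin{itemize}[nosep]
\item the sum of all these numbers in type (M),
\item the sum of the $n_i$ smallest of them in type (K), where $x$ lies in the $i$th copy,
\item the smaller of the two in type (C).
\end{itemize}

\begin{theorem}\label{thm:out}
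Let $\cK=(D,X,H,f)$ be a multidigraph configuration such that $D$ is strongly connected and $f^+(X_v)\geq d_D^+(v)$ for all $v$. Then $\cK$ is uncolorable if and only if $\cK^+$ is constructible and $f^-\leq\sum_Bg^B$.
\end{theorem}

For the linear time bound below we use the word RAM model, with parallel arcs listed individually.

\begin{theorem}\label{thm:algo}
Given a degree-feasible configuration, one can find a coloring, or a constructible terminal strong component together with its functions $f^B$,
\begin{enumerate}[label={\rm(\alph*)}]
\item in polynomial time, for weighted digraphs with rational data;
\item in time $O(|D|+|A(D)|+|H|+|A(H)|)$, for multidigraph configurations.
\end{enumerate}
\end{theorem}

In particular, the criterion of Theorem~\ref{thm:out} can be tested in polynomial time. Strong connectivity is essential for this. The following is in the spirit of a hardness result for list colorings in \cite{HM}.

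\begin{proposition}\label{prop:hard}
It is NP-complete to decide whether a configuration on a connected digraph $D$, with $f^+(X_v)\geq d_D^+(v)$ for all $v$, is colorable.
\end{proposition}
\begin{proof}
Membership in NP is clear. Take a 3-SAT formula with three distinct variables in each clause. Each variable is a sink of $D$, and its colors are its two literals, with $f=(0,1)$. Each clause is a source with arcs to its three variables. It has one color for each of its literals, with $f=(1,0)$, and in $H$ this color has an arc to the negation of that literal. To make $D$ connected, add a source $z$ with arcs to all variables and a single color, isolated in $H$, with $f=(d_D^+(z),0)$. The two ends of any arc of $H$ form a blocker, so the colorings are exactly the independent transversals. One exists if and only if the formula is satisfiable.
\end{proof}

We close the section with two consequences of Theorem~\ref{thm:main} that involve only out-degrees. A digraph is \DF{strictly $q$-out-degenerate} if each nonempty subdigraph has a vertex of out-degree less than $q$.

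\begin{corollary}\label{cor:brooks}
Let $r_1,\dots,r_p\in\nat$ with $p\geq2$ have sum $r$. Let $D$ be a digraph with $\Delta^+(D)\leq r$ in which no terminal strong component is $D^\pm(K_{r+1})$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $V(D)$ has a partition into $p$ sets, the $i$th inducing a strictly $r_i$-out-degenerate digraph, unless $r=2$ and a terminal strong component is a bidirected odd cycle.
\item If $r=p\cdot d^+(\cD)$, then $\vec\chi_{\rm DP}(D:\cD)\leq p$, unless $r=2$ and a terminal strong component is a bidirected cycle.
\end{enumerate}
\end{corollary}
\begin{proof}
Take a cover with $p$ colors at each vertex, and give them the values $r_1,\dots,r_p$. Suppose that the resulting configuration on $D^{(1)}$ is uncolorable. By Theorem~\ref{thm:main}, some terminal strong component $D'$ is constructible, and $|D'|\geq2$ since $f$ is positive. Let $B$ be a block of $D'$ containing a non-separating vertex $u$ of $D'$. Classes are singletons and $f^B=f$ on $X_u$, so $B$ has type (K) or (C) with all $t_v=1$. Thus $B$ is a bidirected complete graph or cycle in which all out-degrees equal $f(X_u)=r$. No arc leaves $B$, so $B=D'$.

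For (a), let $H$ consist of $p$ copies of $D$, with value $r_i$ on the $i$th; then the class graph cannot be $C_{2n}$. For (b), take all $r_i=d^+(\cD)$. A coloring $T$ then induces no member of $\CR(\cD)$ on any of its subsets, so $H[T]\in\cD$.
\end{proof}

Part (a) extends the theorem of \cite{BM,Borodin} to out-degeneracy. Part (b) bounds $\vec\chi_{\rm DP}(D:\cD)$ by the out-degree term alone, whereas \cite[Theorem 3.8]{PS} uses the maximum of an out-degree and an in-degree term. For the class of acyclic digraphs, (b) already follows from \cite{BBSS}, because counting arcs shows that a minimal uncolorable subdigraph is Eulerian. That argument is not available for out-degeneracy.

\begin{corollary}\label{cor:gallai}
Let $(X,H)$ be a $\cD$-critical cover of a digraph $D$, let $r=d^+(\cD)$, and let $U$ be the set of vertices $v$ with $d_D^+(v)=r|X_v|$. Then each block $B$ of a strong component of $D[U]$ is a bidirected complete graph or a bidirected cycle, or satisfies $\Delta^+(B)\leq r$.
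\end{corollary}
\begin{proof}
We adapt the argument of \cite[Section 5]{PS}, using the weights of $D^{(1)}$ and $H^{(1)}$. Let $S$ be a strong component of $D[U]$. Choose a partial transversal $T$ with domain $V(D)\sm V(S)$ and $H[T]\in\cD$. For the colors at vertices of $S$, put $f(x)=\max\{0,r-w(x,T)\}$. By \eqref{eq:cover}, this configuration on $S$ is degree-feasible.

Suppose that it has a coloring $T'$. Some $Z\subseteq T\cup T'$ induces a member of $\CR(\cD)$, and $Z$ meets $T'$. Some $x\in Z\cap T'$ has $w(x,Z\cap T')<f(x)$, so $w(x,Z)<r$, a contradiction. Hence the configuration is constructible. Blocks of type (K) or (C) are bidirected complete graphs or cycles. In type (M), the color $x\in X_v\cap\su(f^B)$ gives $d_B^+(v)=f^B(x)\leq r$.
\end{proof}

\section{Uncolorable configurations on weighted digraphs}\label{sect:proof}

A \DF{near-coloring} with \DF{hole} $u$ is a partial coloring with domain $V(D)\sm\{u\}$. Our proof moves the hole around. This is a classical device in proofs of Brooks-type theorems, see e.g.\ \cite{HM,PaSr}, and it resembles the sliding puzzles of Wilson \cite{Wilson}. The main point here is that the hole can be moved against the direction of an arc, although the weights only justify moving it forwards.

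\subsection{Extending and sliding}

The first three propositions adapt standard tools from \cite{KSS,PS} to weights. For a partial coloring $T$ with domain $S$, let $\cK/T=\cK[D-S,f']$, where $f'(x)=\max\{0,f(x)-w(x,T)\}$.

\begin{proposition}\label{prop:extend}
Let $\cK$ be degree-feasible and let $T$ be a partial coloring with domain $S$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cK/T$ is degree-feasible. If $T'$ is a coloring of $\cK/T$, then $T\cup T'$ is a coloring of $\cK$.
\item Let $F\subseteq V(D)\sm S$, and suppose that every vertex of $D-S$ reaches $F$ by a directed path in $D-S$. Then $T$ extends to a partial coloring with domain $V(D)\sm F$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:cover}, every $u\notin S$ satisfies $\sum_{x\in X_u}w(x,T)\leq\sum_{v\in S}w_D(u,v)$. So $\cK/T$ is degree-feasible. Listing $T$ before $T'$ proves the rest of (a). If $u$ has an out-neighbor outside $S$, the same inequality gives $\sum_{x\in X_u}w(x,T)\not\geq f(X_u)$, so some color at $u$ is free. For (b), color the vertices in order of decreasing distance to $F$ in $D-S$.
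\end{proof}

A near-coloring $T$ with hole $u$ is \DF{exact} if $w(x,T)=f(x)$ for all $x\in X_u$, and $w(X_u,y)=w_D(u,v)$ whenever $y\in T\cap X_v$.

\begin{proposition}\label{prop:exact}
Let $\cK$ be degree-feasible and let $T$ be a near-coloring with hole $u$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $T$ is not exact, then some color at $u$ is free, so $T$ extends to a coloring.
\item Suppose that $T$ is exact, $y\in T\cap X_v$, $x\in X_u$ and $w(x,y)\neq0$. Then $T-y+x$ is a near-coloring with hole $v$. We call this step a \DF{slide} along the arc $uv$.
\end{enumerate}
\end{proposition}
\begin{proof}
If no color at $u$ is free, then
$$f(X_u)\leq\sum_{x\in X_u}w(x,T)=\sum_{y\in T}w(X_u,y)\leq d_D(u)\leq f(X_u),$$
and equality holds term by term. This proves (a). In (b) we have $w(x,T-y)=f(x)-w(x,y)\not\geq f(x)$, so $x$ is free for $T-y$.
\end{proof}

\begin{proposition}\label{prop:merge}
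Let $D$ be the union of two induced subdigraphs $D^1$ and $D^2$ with exactly one common vertex $v$. Consider decompositions $f=f^1+f^2$ in which $f^i$ vanishes on the colors at vertices outside $D^i$, and put $\cK^i=\cK[D^i,f^i]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\cK^1$ and $\cK^2$ are uncolorable, then so is $\cK$.
\item If $D$ is strongly connected and $\cK$ is degree-feasible and uncolorable, then there is a decomposition in which $\cK^1$ and $\cK^2$ are both degree-feasible and uncolorable.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Every transversal contains a blocker $Z^i$ of $\cK^i$ for $i=1,2$. If some $Z^i$ avoids $X_v$, it is a blocker of $\cK$. Otherwise $Z^1\cup Z^2$ is one.

(b) Take a near-coloring $T$ with hole $v$, and let $T^i$ be its part on $D^i$. Put $f^i(x)=w(x,T^i)$ for $x\in X_v$. Since $T$ is exact, this defines a decomposition, and $\cK^1=\cK/T^2$ and $\cK^2=\cK/T^1$. Now apply Proposition~\ref{prop:extend}(a).
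\end{proof}

\subsection{Constructible configurations are uncolorable}

\begin{proposition}\label{prop:easy}
A constructible configuration is uncolorable and satisfies $f(X_v)=d_D(v)$ for all $v$.
\end{proposition}
\begin{proof}
The equality follows from the definition. By Proposition~\ref{prop:merge}(a), we may assume that $\cK$ is basic. A color outside $\su(f)$ is itself a blocker, so consider a transversal $T\subseteq\su(f)$. In type (M), $T$ is a blocker. In type (K), some $i$ has $n_i+1$ colors of $T$ in the $i$th copy, and these form a blocker.

In type (C), two colors in matched classes form a blocker, so we show that the $n$ classes met by $T$ are not independent in $\tilde G$. For odd $n$, one of the two $n$-cycles contains more than $n/2$ of them. For even $n$, an independent set of size $n$ in $C_{2n}$ contains two antipodal classes, and these lie at the same vertex of $G$.
\end{proof}

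\subsection{Proof of Theorem~\ref{thm:main}}

The core of the proof is the case of a block.

\begin{theorem}\label{thm:block}
If $D$ is a strongly connected block and $\cK$ is degree-feasible and uncolorable, then $\cK$ is basic.
\end{theorem}
\begin{proof}
If $|D|=1$, then $f\equiv0$. So let $|D|\geq2$ and $G=\UG(D)$. Near-colorings exist with any prescribed hole by Proposition~\ref{prop:extend}(b), and all of them are exact by Proposition~\ref{prop:exact}(a).

\begin{claim}\label{cl:layer}
$\cK$ has a layering.
\end{claim}
\begin{proofclaim}
Call sets $K\subseteq X_u$ and $K'\subseteq X_v$ a \emph{tight pair} for an arc $uv$ if $|K|=|K'|\geq1$ and $w(x,y)=w_D(u,v)/|K|$ for all $x\in K$ and $y\in K'$. By \eqref{eq:cover}, $K'$ is then the set of out-neighbors in $X_v$ of any one color of $K$, and $K$ is the set of in-neighbors in $X_u$ of any one color of $K'$. So distinct tight pairs for $uv$ are disjoint on both sides.

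A \emph{selection} with hole $u$ is a family $(K_v)_{v\neq u}$ of nonempty sets $K_v\subseteq X_v$ such that every choice of one color from each set is a near-coloring. Let $\Omega$ be the set of selections that maximize $\sum_v|K_v|$, where the maximum is over all holes. Let $\Omega_u$ consist of those with hole $u$.

Take a member of $\Omega_u$ and an arc $uv$. Vary $y\in K_v$ while keeping the other chosen colors fixed. Exactness shows that, for each $x\in X_u$, the weight $w(x,y)$ does not depend on $y\in K_v$. Let $K_u$ be the set of those $x$ for which it is nonzero. By \eqref{eq:cover} and exactness, for $y\in K_v$ we have
\begin{equation}\label{eq:count}
w(x,y)\leq w_D(u,v)/|K_v|\quad(x\in K_u),\qquad w(K_u,y)=w_D(u,v)\neq0.
\end{equation}
Hence $|K_u|\geq|K_v|$, and equality implies that $(K_u,K_v)$ is tight. By Proposition~\ref{prop:exact}(b), deleting $K_v$ and adding $K_u$ gives a selection with hole $v$. By maximality, $|K_u|=|K_v|$.

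This defines a map $\sigma_{uv}:\Omega_u\to\Omega_v$, which is injective because $K_u$ determines $K_v$. As $D$ is strongly connected, all sets $\Omega_u$ have the same size. So every $\sigma_{uv}$ is a bijection.

Suppose that $vu$ is also an arc. Then $\sigma_{vu}\sigma_{uv}$ only replaces $K_v$ with a set $K_v'$ of the same size. By exactness at $u$, the colors of $K_v'$ receive the same weights from $X_u$ as those of $K_v$. So they are out-neighbors of the colors in $K_u$, and $K_v'=K_v$. Thus $\sigma_{vu}=\sigma_{uv}^{-1}$.

Using these maps and their inverses, we can move the hole of a member of $\Omega$ along any edge $uv$ of $G$. The deleted set and the added set are tight for each arc between $u$ and $v$.

Let the classes at $v$ be the sets $K_v$ occurring in members of $\Omega$. Take such a set and a neighbor $u$ of $v$. Since $G-v$ is connected, we can move the hole to $u$ without changing $K_v$, and then move it to $v$. This gives a class at $u$ forming a tight pair with $K_v$. Consequently the classes at each vertex are disjoint, and tight pairs give a perfect matching along each edge.

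Finally, every class lies in $\su(f)$. Conversely, let $x\in X_u\cap\su(f)$ and take a member of $\Omega_u$. By exactness, $x$ has an out-neighbor in some $K_v$, so $x$ lies in the class added by $\sigma_{uv}$.
\end{proofclaim}

By exactness, $f$ is constant on each class. Delete the colors outside $\su(f)$ and replace each class $K$ with a single color of value $f(K)$. Give the arcs between matched classes the weights of the corresponding arcs of $D$. For $x\in K$, this multiplies both $f(x)$ and $w(x,T)$ by $|K|$. So it affects neither degree-feasibility, nor colorability, nor being basic.

We may therefore assume that $|X_v|=p$ for all $v$, that $f$ is nowhere zero, and that the classes are singletons. For an edge $uv$, each color at $v$ is matched to one color at $u$, its \DF{mate}. In a near-coloring with hole $u$, a neighbor $v$ \DF{points to} the mate at $u$ of its color. Exactness now reads
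\begin{equation}\label{eq:point}
f(x)=\sum_{v\text{ points to }x}w_D(u,v)\qquad(x\in X_u).
\end{equation}

To \DF{move} the hole from $u$ to a neighbor $v$ is to give $u$ the color to which $v$ points and to uncolor $v$. If $uv$ is an arc, this is a slide, and it maps the near-colorings with hole $u$ injectively to those with hole $v$. By strong connectivity these maps are again bijections. If only $vu$ is an arc, the move is the inverse of such a bijection. Hence \emph{a move along any edge of $G$ turns a near-coloring into a near-coloring}.

If $p=1$, then \eqref{eq:point} shows that $\cK$ has type (M). Assume that $p\geq2$. By \eqref{eq:point}, some neighbor points to each color at the hole. So $|G|\geq3$ and $G$ is $2$-connected.

Let $F$ be a $2$-connected induced subgraph of $G$. A near-coloring is \DF{mixed on $F$} if its hole lies in $F$ and two adjacent vertices of $F$ have colors that are not mates.

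\begin{claim}\label{cl:mixed}
For every such $F$, some near-coloring is mixed on $F$.
\end{claim}
\begin{proofclaim}
Take a near-coloring with hole $z\in V(F)$. If two neighbors of $z$ in $F$ point to different colors, move the hole to one of them; the result is mixed. Otherwise all neighbors of $z$ in $F$ point to one color $y$. Some neighbor $t$ points to a color $x\neq y$, and $t\notin V(F)$. Move the hole to $t$, and then along a path in $G-z$ until it first reaches a vertex $b$ of $F$. Now $z$ has color $x$. It has a neighbor in $F-b$, and the color of that neighbor is still a mate of $y$.
\end{proofclaim}

\begin{claim}\label{cl:digon}
The reverse of every arc of $D$ is an arc.
\end{claim}
\begin{proofclaim}
Suppose that $uv$ is an arc and $vu$ is not. Let $F$ be the subgraph of $G$ induced by a shortest directed path from $v$ to $u$. Then $F$ has a spanning cycle, so it is $2$-connected, and $v$ has exactly one out-neighbor $c$ in $F$. Let $T$ be mixed on $F$. Consider all near-colorings that have their hole in $F$ and agree with $T$ outside $F$. For $z\in V(F)$, let $Y_z$ be the set of colors that they use at $z$.

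Let $y\in Y_z$ and let $z'$ be a neighbor of $z$ in $F$. Moving the hole within $F-z$ shows that $y$ is used while the hole is at $z'$. One more move shows that the mate of $y$ at $z'$ lies in $Y_{z'}$. So the sets $Y_z$ are closed under taking mates in $F$ and have a common size. Since $T$ is mixed, this size is at least two.

However, when the hole is at $v$, all out-neighbors of $v$ other than $c$ have fixed colors. So \eqref{eq:point} determines the color to which $c$ points. Hence $|Y_c|=1$, a contradiction.
\end{proofclaim}

From now on every path of $G$ is a directed path of $D$ in both directions, which we use when applying Proposition~\ref{prop:extend}(b).

\begin{claim}\label{cl:theta}
$G$ has no induced theta.
\end{claim}
\begin{proofclaim}
Suppose that $F$ is one. Let $T$ be mixed on $F$ and let $T_0$ be its part outside $F$. For $v\in V(F)$, let $Y_v$ be the set of colors at $v$ that are free for $T_0$.

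Suppose that a near-coloring containing $T_0$ uses a color $y$ at $v\in V(F)$, and let $u$ be a neighbor of $v$ in $F$. Move the hole within $F-v$ to $u$. By \eqref{eq:point}, the mate $x$ of $y$ at $u$ satisfies $f(x)\geq w(x,T_0)+w_D(u,v)$, so $x\in Y_u$. After moving the hole to $v$, we see in the same way that $y\in Y_v$. Conversely, every $y\in Y_v$ occurs in a near-coloring containing $T_0$, by Proposition~\ref{prop:extend}(b). Thus the sets $Y_v$ contain the colors of $T$ on $F$ and are closed under taking mates in $F$. As $T$ is mixed, they all have size at least two.

Let $a$ be a vertex of degree three in $F$. Name its neighbors in $F$ as $c_1,c_2,c_3$, so that $c_1$ and $c_2$ are inner vertices of two of the three paths. Then $c_1$ and $c_2$ are nonadjacent and $F-c_1-c_2$ is connected. So $T_0$, together with any colors from $Y_{c_1}$ and $Y_{c_2}$, extends to a near-coloring with hole $a$.

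Take distinct $x,x'\in Y_a$, and let $(c_1,c_2)$ point in turn to $(x,x)$, $(x,x')$ and $(x',x')$. With $w_i=w_D(a,c_i)$, equation \eqref{eq:point} gives
$$f(x)-w(x,T_0)=w_1+w_2+\varepsilon_1w_3=w_1+\varepsilon_2w_3=\varepsilon_3w_3$$
for some $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\}$. Two of the $\varepsilon_i$ are equal, so $w_1=0$ or $w_2=0$, a contradiction.
\end{proofclaim}

By Lemma~\ref{lem:theta}, two cases remain.

\smallskip
{\bf Case 1:} {\it $G=C_n$ with $n\geq4$.} The hole has two neighbors, and each of its colors is pointed to. So $p=2$, and the two neighbors point to different colors. Let $uv$ be an edge and $x\in X_u$. The mate of $x$ at $v$ extends to a near-coloring with hole $u$, so $f(x)=w_D(u,v)$ by \eqref{eq:point}. This defines $t_u$.

The graph $\tilde G$ is either two copies of $C_n$ or one $C_{2n}$. If it is two copies with $n$ even, or $C_{2n}$ with $n$ odd, then alternating along the cycles gives an independent transversal, which is a coloring. So $\cK$ has type (C).

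\smallskip
{\bf Case 2:} {\it $G=K_n$ with $n\geq3$.} Fix distinct vertices $u,a,b$. Label each color at a vertex other than $u$ by its mate at $u$. Take a near-coloring with hole $u$, and let $i$ and $j$ be the labels at $a$ and $b$. We can prescribe $j$, by Proposition~\ref{prop:extend}(b).

Move the hole along $u,a,b,u$. Now $b$ has label $i$, and $a$ has the mate of the former color of $b$, with label $j'$ say. All other colors are unchanged. Compare \eqref{eq:point} for $x=j$ before and after these moves. Writing $[P]$ for the indicator of $P$, we get
$$[i=j]\,w_D(u,a)+w_D(u,b)=[j'=j]\,w_D(u,a)+[i=j]\,w_D(u,b).$$
So $j'=j$ always, and $w_D(u,a)=w_D(u,b)$ if $i\neq j$.

The first conclusion says that mates have equal labels, so $\tilde G$ consists of $p$ copies of $K_n$. Colors with different labels are therefore nonadjacent, and we can prescribe $i\neq j$. The second conclusion then defines $t_u$, for every $u$. Let $n_i$ be the number of colors of a near-coloring that lie in the $i$th copy. Moves preserve these numbers, so \eqref{eq:point} gives $f(x)=n_it_u$ for every $u$ and the color $x\in X_u$ in the $i$th copy. In particular $n_i\geq1$, and $\sum_in_i=n-1$. So $\cK$ has type (K).
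\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $\cK[D']$ is constructible, then it is uncolorable by Proposition~\ref{prop:easy}, and hence so is $\cK$.

Conversely, let $\cK$ be uncolorable. By Proposition~\ref{prop:extend}(b), there is a partial coloring $T$ of all vertices outside the terminal strong components. No arc leaves these components, so $\cK/T$ is the disjoint union of the configurations $\cK[D']$ with $D'$ terminal. By Proposition~\ref{prop:extend}(a), these are degree-feasible and one of them is uncolorable. Repeated use of Proposition~\ref{prop:merge}(b) splits it into degree-feasible uncolorable configurations on its blocks. These are basic by Theorem~\ref{thm:block}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:multi}, \ref{thm:out} and \ref{thm:algo}}\label{sect:others}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The weighted digraph $D^{(2)}$ is strongly connected. By Theorem~\ref{thm:main} and Proposition~\ref{prop:easy}, it suffices to identify its basic configurations. Type (M) is (a). In types (K) and (C), adjacent vertices $u$ and $v$ satisfy
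$$t_u=(a_D(u,v),a_D(v,u))\quad\text{and}\quad t_v=(a_D(v,u),a_D(u,v)).$$
So the two coordinates are exchanged along each edge. If the block contains an odd cycle, then all $t_u$ equal one vector $(t,t)$, which gives (b) and (c). On an even cycle they alternate between $(a,b)$ and $(b,a)$, which gives (d).
\end{proof}

For a connected $D$ and a fixed vertex $z$, let $v_B$ denote the vertex of the block $B$ closest to $z$ in $\UG(D)$. Every vertex $v\neq z$ lies in $B-v_B$ for exactly one block $B$.

\begin{proof}[Proof of Theorem~\ref{thm:out}]
The case $|D|=1$ is immediate, so let $|D|\geq2$. Suppose that $\cK^+$ is constructible and $f^-\leq\sum_Bg^B$. In each blocker found in the proof of Proposition~\ref{prop:easy} for $\cK^+[B,f^B]$, every color $x$ has in-degree at least $g^B(x)$. So each $\cK[B,(f^B,g^B)]$ is uncolorable. Apply Proposition~\ref{prop:merge}(a), and note that decreasing $f$ preserves blockers. It follows that $\cK$ is uncolorable.

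Conversely, let $\cK$ be uncolorable. Then so is $\cK^+$, which is therefore constructible. Fix $z\in V(D)$ and $x\in X_z$. For each block $B$, choose a near-coloring $T_B$ of $\cK^+[B,f^B]$ with hole $v_B$. If $z\in V(B)$, we can choose it to send exactly $g^B(x)$ arcs to $x$, as follows.
\begin{itemize}[nosep]
\item If $f^B(x)=0$, or in type (M), any choice works.
\item In type (K), any assignment of $n_j$ vertices of $B-z$ to the $j$th copy, for all $j$, gives a near-coloring. Assign to the copy of $x$ the vertices $u$ with the smallest values $t_u$.
\item In type (C), use unmatched classes on consecutive vertices of the path $B-z$. By exactness, just one neighbor of $z$ then uses a class matched to that of $x$. The two ways of starting the path allow this to be either neighbor.
\end{itemize}

Let $T=\bigcup_BT_B$, and order it by listing blocks farther from $z$ first. For a color $y\in T_B$ at $v$, the blocks $B'$ with $v_{B'}=v$ contribute exactly $\sum_{B'}f^{B'}(y)=f^+(y)-f^B(y)$ out-arcs, by exactness. The predecessors of $y$ in $T_B$ contribute fewer than $f^B(y)$. So $T$ is a near-coloring of $\cK^+$, and hence of $\cK$. As $x$ is not free for $T$ in $\cK$, we obtain $f^-(x)\leq\sum_Bg^B(x)$.
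\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We first show how to recognize constructible configurations. Let $D$ be strongly connected with $|D|\geq2$, and fix $z\in V(D)$. Compute a near-coloring $T$ with hole $z$ as in Proposition~\ref{prop:extend}(b), and let $T_B$ be its part on $B-v_B$. Define
$$f^B(x)=w(x,T_B)\quad(x\in X_{v_B}),\qquad f^B(x)=f(x)-\sum_{B':\,v_{B'}=v}w(x,T_{B'})\quad(x\in X_v,\ v\in V(B-v_B)).$$
These functions have the following property.

\smallskip
$(*)$ {\it If $\cK[B,f']$ is basic and $f'\geq f^B$ on the colors at $B-v_B$, then $f'=f^B$.}
\smallskip

Indeed, for $v\in V(B-v_B)$ we have $f'(X_v)=d_B(v)\leq f^B(X_v)$, so the functions agree on $X_v$. When $v$ was colored, all sets $T_{B'}$ with $v_{B'}=v$ were already present. So $T_B$ is a near-coloring of $\cK[B,f']$, and its exactness gives agreement on $X_{v_B}$.

By $(*)$ and induction towards $z$, the functions $f^B$ are the only candidates for a decomposition into basic configurations. Thus $\cK$ is constructible if and only if $T$ is exact and every $\cK[B,f^B]$ is basic. Within a block, call two colors $y,y'$ at the same vertex \DF{twins} if $w(x,y)=w(x,y')$ for all colors $x$ of the block. The classes of a layering must be the twin classes in the support. Once they are known, the conditions (M), (K) and (C) can be checked directly.

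\smallskip
(a) By the above and Theorem~\ref{thm:main}, colorability of degree-feasible configurations can be decided in polynomial time, with the required certificate in the negative case. If $\cK$ is colorable, then $\cK/\{y\}$ is colorable for the first color $y$ of a suitably ordered coloring. Find some $y\in\su(f)$ with this property by trying all colors, and recurse using Proposition~\ref{prop:extend}(a).

\smallskip
(b) We may assume that $D$ is connected and $|D|\geq2$. We work in $D^{(2)}$, where every edge can be traversed by a slide in either direction. An extension as in Proposition~\ref{prop:extend}(b) takes linear time. So does sliding along a path, since each step examines only the arcs at the hole and at its colors. We test every near-coloring that we meet and stop as soon as one is not exact, since Proposition~\ref{prop:exact}(a) then gives a coloring.

The recognition procedure also takes linear time. Twin classes are found by radix sorting adjacency lists. When treating $B$, the only colors at $v_B$ that we examine are those incident with arcs of $H$ lying over $B$.

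Suppose that it finds a block $B$ with $\cK[B,f^B]$ not basic. Keep the colors of $T$ on the vertices outside $B$ that are separated from $z$ by a vertex of $B-v_B$. Extend them to a partial coloring $T_0$ of $V(D)\sm V(B)$. The function of $\cK/T_0$ equals $\max\{0,f^B\}$ on the colors at $B-v_B$. By $(*)$, the configuration $\cK/T_0$ is not basic. So we may assume that $D$ is a block and $\cK$ is not basic.

\smallskip
{\it Finding a layering.} For an edge $uv$ and $y\in X_v$, let $N_u(y)$ be the set of $x\in X_u$ with $w(x,y)\neq0$. For both orders of each edge $uv$ and each $y\in X_v\cap\su(f)$, consider these conditions:
\begin{enumerate}[label={\rm(L\arabic*)},nosep]
\item $w(X_u,y)=w_D(u,v)$ and $N_u(y)\subseteq\su(f)$;
\item the colors in $N_u(y)$ are pairwise twins;
\item for $x\in N_u(y)$, the colors in $N_v(x)$ are twins of $y$.
\end{enumerate}
Testing them in this order, and stopping at the first failure, takes linear time. Once (L1) and (L2) hold everywhere, (L3) need only be tested for one $x$ and one color of $N_v(x)$.

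Suppose that a condition fails, and extend $\{y\}$ to a near-coloring with hole $u$. If (L1) fails, it is not exact. If (L2) fails, slide to $v$ in two ways, using colors that are not twins. If (L3) fails, slide to $v$ using $x$, and slide back using a color that is not a twin of $y$. In the last two cases we have two near-colorings with the same hole that differ at just one vertex $c$, where their colors are not twins. These colors receive different weights from some color at a neighbor $t$ of $c$. Slide both holes to $t$ along a path avoiding $c$, making the same choices. The two results cannot both be exact.

Suppose that all conditions hold. For a twin class $K\subseteq X_v\cap\su(f)$ and $y\in K$, the set $N_u(y)$ lies in one twin class $K'$. By (L3), applying the same rule to $K'$ returns $K$. As in \eqref{eq:count}, we have $|K'|\geq|N_u(y)|\geq|K|$, and by symmetry equality holds. So the twin classes form a layering. If $f$ is not constant on some class at $u$, then no near-coloring with hole $u$ is exact. Otherwise contract the classes as in the proof of Theorem~\ref{thm:block}.

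\smallskip
{\it Finishing.} We follow that proof. Every move is now a slide, and Claim~\ref{cl:digon} is not needed.
\begin{itemize}
\item If $p=1$, take a near-coloring whose hole violates (M). If $p\geq2$ and $|G|=2$, or if $p\geq3$ and $G$ is a cycle, take any near-coloring. In each case it is not exact.
\item If $p=2$ and $G=C_n$ with $n\geq4$, scan for an edge $uv$ and $x\in X_u$ with $f(x)\neq w_D(u,v)$. If there is one, the near-coloring of Case 1 is not exact. Otherwise Case 1 gives an independent transversal.
\item If $G$ is complete, scan first for mates with different labels, and then for $u,a,b$ with $w_D(u,a)\neq w_D(u,b)$. In either event, the extension and three moves of Case 2 meet a near-coloring that is not exact. Otherwise compute the numbers $n_i$ from one near-coloring, find a color $x\in X_u$ with $f(x)\neq n_it_u$, and move the hole to $u$.
\item Otherwise find an induced theta $F$ by Lemma~\ref{lem:theta}, and a near-coloring $T$ mixed on $F$ as in Claim~\ref{cl:mixed}. Compute the sets $Y_v$ of Claim~\ref{cl:theta}. Scan for a color of $T$ on $F$ outside these sets, or a color in them with a mate in $F$ outside them. If there is one, the second paragraph of that proof meets a near-coloring that is not exact. If there is none, one of the three near-colorings in its last paragraph is not exact.
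\end{itemize}
In every case we use a bounded number of scans, extensions and slides along paths, so the total time is linear.
\end{proof}

\section{Concluding Remarks}\label{sect:concluding}

Theorem~\ref{thm:main} with $k=1$ and symmetric integer weights gives the multigraph theorem of \cite{KSS}. Theorem~\ref{thm:multi} contains the theorem of \cite{PS}, and with it the characterizations of \cite{BSS,GPR}. Larger values of $k$ cover, for example, multidigraphs with several kinds of arcs and a separate threshold for each kind. Corollary~\ref{cor:gallai} complements the Gallai-type result \cite[Theorem 3.4]{PS}: it needs no information on in-degrees, but describes only the strong components.

Two questions remain. First, our linear time bound relies on every arc having a reverse, as in $D^{(2)}$. For general weighted digraphs, and so in the setting of Theorem~\ref{thm:out}, we have only a polynomial bound, and we do not know whether a coloring can be found in linear time. The bound in Theorem~\ref{thm:algo}(b) also counts the size of $H$, so it does not supersede the bound $O(|D|+|A(D)|)$ of \cite{GPR} for the covers considered there.

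Second, greedy coloring and sliding use only the second inequality in \eqref{eq:cover}. The first enters through Claim~\ref{cl:layer}, where it makes slides injective. We have not determined the obstructions when it is dropped.

\begin{thebibliography}{99}
\bibitem{BBSS} J. Bang-Jensen, T. Bellitto, T. Schweser and M. Stiebitz, On DP-coloring of digraphs, J. Graph Theory 95 (2020); arXiv:1812.09684.
\bibitem{BSS} J. Bang-Jensen, T. Schweser and M. Stiebitz, Digraphs and variable degeneracy, SIAM J. Discrete Math. 36 (2022); arXiv:2012.09713.
\bibitem{BM} B. Bollob\'as and B. Manvel, Optimal vertex partitions, Bull. London Math. Soc. 11 (1979) 113--116.
\bibitem{Borodin} O. V. Borodin, On decomposition of graphs into degenerate subgraphs (in Russian), Diskret. Analiz 28 (1976) 3--12.
\bibitem{BKT} O. V. Borodin, A. V. Kostochka and B. Toft, Variable degeneracy: extensions of Brooks' and Gallai's theorems, Discrete Math. 214 (2000) 101--112.
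\bibitem{Brooks} R. L. Brooks, On colouring the nodes of a network, Proc. Cambridge Philos. Soc. 37 (1941) 194--197.
\bibitem{DP} Z. Dvo\v r\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018) 38--54.
\bibitem{ERT} P. Erd\H os, A. L. Rubin and H. Taylor, Choosability in graphs, Congr. Numer. 26 (1979) 125--157.
\bibitem{GPR} D. Gon\c calves, L. Picasarri-Arrieta and A. Reinald, Brooks-type colourings of digraphs in linear time, arXiv:2405.05222.
\bibitem{HM} A. Harutyunyan and B. Mohar, Gallai's theorem for list coloring of digraphs, SIAM J. Discrete Math. 25 (2011) 170--180.
\bibitem{KSS} A. V. Kostochka, T. Schweser and M. Stiebitz, Generalized DP-colorings of graphs, Discrete Math. 346 (2023); arXiv:1908.00282.
\bibitem{LWW} F. Lu, Q. Wang and T. Wang, Cover and variable degeneracy, Discrete Math. 345 (2022); arXiv:1907.06630.
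\bibitem{Mohar} B. Mohar, Eigenvalues and colorings of digraphs, Linear Algebra Appl. 432 (2010) 2273--2277.
\bibitem{PaSr} A. Panconesi and A. Srinivasan, The local nature of $\Delta$-coloring and its algorithmic applications, Combinatorica 15 (1995) 255--280.
\bibitem{PS} L. Picasarri-Arrieta and M. Stiebitz, Generalized DP-colorings of digraphs, arXiv preprint, September 2025.
\bibitem{Wilson} R. M. Wilson, Graph puzzles, homotopy, and the alternating group, J. Combin. Theory Ser. B 16 (1974) 86--96.
\end{thebibliography}

\end{document}
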